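\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Inhomogeneous broadening as an optical address in quantum-dot arrays:
Quantum gates in nearly logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytical study of all-optical quantum gates in a long array of
Coulomb-coupled quantum dots is presented. It is based on the usual
excitonic-qubit Hamiltonian, with nearest-neighbor biexcitonic shifts, driven
by ideal short pulses that act identically on all $N$ dots. The exciton
energies are random and lie in a band whose width does not grow with $N$.
For a suitable periodic choice of the interdot distances, we show that this
broadening provides each dot with an address. Any gate on one dot, or on two
adjacent dots, can be performed in a time $(\ln N)^{1+o(1)}$, with no auxiliary
qubits and for an arbitrary state of the array. Without the broadening, or
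without the Coulomb coupling, a time proportional to $N$ is required. We also
prove that almost all dots need a time of order $\ln N/\ln\ln N$ or longer,
whatever the pulses, so that the exponent is optimal. Finally, we show that with
four laser colors the time remains polylogarithmic even if the biexcitonic
shifts are disordered and unknown.
\end{abstract}

\maketitle

\section{Introduction}\label{s:int}

The absence or presence of an exciton in a semiconductor quantum dot (QD)
defines a qubit that can be rotated by ultrafast laser pulses. Biolatti and
co-workers showed that a static field turns such excitons into electric dipoles,
whose interaction shifts the optical transition of a neighboring dot by several
meV.\cite{PRL,BDZR} From this {\it biexcitonic shift} they obtained an
all-optical controlled-not (CNOT) gate in a molecule of two dots, which are
distinguished by their transition energies. Conditional excitonic dynamics has
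since been observed both in a single dot and in a pair of dots.\cite{exp}

Reference~\onlinecite{BDZR} points out two obstacles on the way from a molecule
to an array. Energy-selective addressing needs a separate spectral line for each
dot. Moreover, the dots are never identical, and the resulting inhomogeneous
broadening may exceed the biexcitonic shift.

The standard answer to the first obstacle is global control, introduced by Lloyd
and Benjamin\cite{Lloyd,Benjamin} and developed for spin chains, optically
driven dots, atoms, and superconducting circuits.\cite{chains,Lovett,CP,ring}
Here a pointer is carried to the qubit, or the qubit is carried to a special
site, so that a gate at an arbitrary position takes a time of order $N$. This
can be avoided by attaching to every qubit a label of about $\log_2N$ auxiliary
cells, which have to be initialized and protected.\cite{Benjamin,BBK} A general
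criterion for the universality of globally driven chains is now
available,\cite{Hu} and a single global field is known to suffice at polynomial
cost.\cite{Werner}

The second obstacle has mostly been treated as a source of errors. It has been
compensated by numerical pulse optimization in small devices,\cite{Aiudi} or
averaged out by moving the qubits.\cite{Jnane} The work closest to ours is that
of Fayyaz and Kestner,\cite{FK} who single out one spin among tens of spins with
random frequencies by combining a global drive with swaps. Their swaps, however,
are controlled locally.

This paper has two aims. The first is to show that the second obstacle removes
the first one. Although a single exciton energy does not identify a dot, the
sequence of energies in its neighborhood does, and global pulses can recognize
this sequence in a time $(\ln N)^{1+o(1)}$. To our knowledge, the published
schemes with a bounded spectrum and no auxiliary qubits all need a time at least
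proportional to $N$ for such a gate. The second aim is to prove that the
exponent of $\ln N$ cannot be lowered.

In Sect.~\ref{s:ta} we define the model, state the results, and introduce the
basic pulse sequences. Section~\ref{s:add} contains the addressing scheme.
Conditional gates, the lower bound, and unknown couplings are treated in
Sect.~\ref{s:qip}, and Sect.~\ref{s:conc} discusses the scope of the results.
The more technical derivations are given in the Appendixes.

\section{Theoretical approach}\label{s:ta}

\subsection{The array and the light field}\label{ss:model}

We consider a chain of $N$ dots, with $N$ a multiple of four, and set
$\hbar=1$. As in Ref.~\onlinecite{BDZR}, we keep the ground-state exciton of
each dot and the nearest-neighbor couplings:
\begin{equation}\label{H0}
{\bf H}^\circ=\sum_{\nu=1}^N{\cal E}_\nu{\bf n}_\nu
+\sum_{\nu=1}^{N-1}\Delta_\nu{\bf n}_\nu{\bf n}_{\nu+1}\ .
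\end{equation}
Let $\sigma^z_\nu=2{\bf n}_\nu-1$. In the frame rotating at the laser frequency
$\omega_L$ we have, up to a constant,
\begin{equation}\label{H}
{\bf H}^\circ=\frac12\sum_\nu h_\nu\sigma^z_\nu
+\frac14\sum_\nu\Delta_\nu\sigma^z_\nu\sigma^z_{\nu+1}\ ,\qquad
h_\nu={\cal E}_\nu+\frac{\Delta_{\nu-1}+\Delta_\nu}{2}-\omega_L\ ,
\end{equation}
where $\Delta_0=\Delta_N=0$. The dot $\nu$ and the bond $(\nu,\nu+1)$ are said
to be of type $k\in\{1,2,3,4\}$ if $\nu\equiv k$ modulo four. We make three
assumptions.
\begin{itemize}
\item[(i)] The laser resolves the dots neither in space nor in energy. Its
pulses are instantaneous and apply the same, freely chosen, rotation to all
qubits. The duration of a sequence is its total time of free evolution.
\item[(ii)] The interdot distances are periodic, and such that the bonds of
types $1,2,3,4$ have shifts $\Delta,2\Delta,2\Delta,4\Delta$, with $\Delta>0$.
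\item[(iii)] The $h_\nu$ are independent random variables with $|h_\nu|\le W$.
There are constants $\gamma>0$ and $\rho<1$ such that
\begin{equation}\label{rho}
{\rm Prob}\,(|h_\nu-h|<\gamma)\le\rho\qquad\hbox{for all $\nu$ and all real $h$.}
\end{equation}
\end{itemize}
Condition (iii) holds for any bounded line shape other than a single sharp line,
and $W$ may be much larger than $\Delta$. Unless otherwise stated, unspecified
constants depend only on $W/\Delta$, $\gamma/W$, and $\rho$.

The {\it error} of a pulse sequence is the operator-norm distance, up to a
global phase, between its propagator and the desired gate. It is evaluated on
the full $2^N$-dimensional space, and thus includes the disturbance of all other
dots. For sufficiently large $N$ we shall prove the following statements.
\begin{itemize}
\item[(I)] With probability at least $1-1/N$ over the exciton energies, every
gate on any dot, or on any two adjacent dots, can be performed with any error
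$0<\epsilon\le1/2$ in a time
\begin{equation}\label{main}
T\le\frac{1}{\Delta}\,\ln N\,\ln\frac1\epsilon\;
\exp\!\big(C\sqrt{\ln\ln N}\big)\ .
\end{equation}
To design the sequence, it is enough to know $h_\nu$ within $\gamma/8$ for
$(\ln N)^{1+o(1)}$ dots near the target.
\item[(II)] Consider any array with $|h_\nu|\le W$ and
$0\le\Delta_\nu\le\Delta_{\max}$, driven by up to four arbitrary fields, each
acting identically on one group of dots. For all but $\sqrt N$ dots, a spin flip
with error at most $1/4$ requires
\begin{equation}\label{lower}
T>\frac{\ln N}{100\,\Delta_{\max}\ln\ln N}\ .
\end{equation}
\item[(III)] If the four types of dots can be pulsed separately, assumption (ii)
can be dropped. The shifts may then be arbitrary unknown numbers in a fixed
interval $[\Delta,\Delta_{\max}]$, and (I) holds with an additional factor
$O[\ln(N/\epsilon)]$, whose constant depends on $\Delta_{\max}/\Delta$.
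\end{itemize}

\subsection{Elementary steps}\label{ss:steps}

Under assumptions (i) and (ii), echo sequences give exactly the operators
\begin{equation}\label{FD}
F(\tau)=\exp\Big(-\frac{i\tau}{2}\sum_\nu h_\nu\sigma^z_\nu\Big)\ ,\qquad
D_k(\theta)=\exp\Big(-i\theta\sum_{\nu\equiv k}\sigma^z_\nu\sigma^z_{\nu+1}\Big)
\end{equation}
for all real $\tau$ and $\theta$, in times $|\tau|+O(1/\Delta)$ and
$O(1/\Delta)$ (see App.~\ref{app:steps}). The product of $D_k(\pi/4)$ with its
copies rotated to the $x$ and $y$ axes is the operator $P_k$ that swaps the two
qubits of every bond of type $k$.

The sequence $S=P_2P_4P_1P_3$ is a conveyor belt, of the kind used in
Ref.~\onlinecite{ring}. It moves the qubits along the cycle
\begin{equation}
1\to3\to\dots\to N-1\to N\to N-2\to\dots\to2\to1\ .
\end{equation}
From now on we label the dots by their position $j$ on this ring, modulo $N$.
Then $S$ is the translation $j\to j+1$, and
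\begin{equation}\label{shift}
S^{-d}F(\tau)S^{d}=\exp\Big(-\frac{i\tau}{2}\sum_jh_{j+d}\,\sigma^z_j\Big)\ .
\end{equation}
In other words, each qubit can probe the energy of the dot $d$ places ahead.

The neighbors on the ring are the pairs $(\nu,\nu+2)$, together with $(1,2)$ and
$(N-1,N)$. Let $D=D_1(\pi/4)D_3(\pi/4)$. The operator $P_2DP_2$ couples the
pairs $(\nu,\nu+2)$ with $\nu$ of type 1 or 2, and $P_4DP_4$ couples all the
remaining ones, including the two end pairs. Their product is therefore
\begin{equation}\label{V}
V=\exp\Big(-\frac{i\pi}{4}\sum_j\sigma^z_j\sigma^z_{j+1}\Big)\ ,\qquad
V\sigma^x_jV^\dagger=-\sigma^z_{j-1}\sigma^x_j\sigma^z_{j+1}\ .
\end{equation}

We call {\it steps} the collective rotations, $S$, $V$, $D_k(\theta)$, $F(\tau)$
with $|\tau|=O(1/\Delta)$, and their inverses. Each step takes a time
$O(1/\Delta)$. Any sequence can be inverted exactly with the same number of
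steps, and its rotation axis can be changed by conjugation with a collective
rotation.

\subsection{Threshold sequences}\label{ss:thr}

Suppose that a qubit can be given the rotations $e^{\mp i\Phi\sigma^z/2}$, where
$\Phi$ is unknown. Let $q_-<q_+$, an angle $\theta$, and an accuracy $\delta$ be
given. In App.~\ref{app:thr} we construct a sequence of $2L$ such rotations,
separated by pulses independent of $\Phi$, with
\begin{equation}\label{L}
L=\big\lceil4(q_+-q_-)^{-2}\ln(2/\delta)\big\rceil\ ,
\end{equation}
whose propagator $v$ obeys
\begin{equation}\label{thr}
\|v-e^{-i\theta\sigma^z}\|\le\delta\quad\hbox{if }\cos^2\frac\Phi2\ge q_+\ ,
\qquad
\|v-1\|\le\delta\quad\hbox{if }\cos^2\frac\Phi2\le q_-\ .
\end{equation}
This is a standard application of selective-pulse design.\cite{SLR}

We shall often use the group commutator $[\![A,B]\!]=ABA^{-1}B^{-1}$ of two
unitary operators. It satisfies $\|[\![A,B]\!]-1\|=\|AB-BA\|$, and
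\begin{equation}\label{comm}
[\![e^{-i\theta\sigma/2},B]\!]=e^{-i\theta\sigma}
\end{equation}
whenever $B$ anticommutes with the Pauli operator $\sigma$.

\section{Optical addressing in a broadened array}\label{s:add}

We place the target at $j=0$; our task is to generate $e^{-i\theta\sigma^z_0}$.
We shall first select all the sites whose neighborhood resembles a short piece
of the neighborhood of the target. These candidates are well separated. The
qubits between them can then be borrowed, in whatever state they are, to check a
longer piece. This leaves fewer and more distant candidates, and the procedure
is repeated until only the target is left.

Three ideas from computer science enter this construction: the logical AND by
commutators,\cite{Barrington} the use of borrowed registers to shorten
it,\cite{borrow} and the elimination of candidates by stages in parallel string
matching.\cite{Vishkin} Two difficulties are specific to our problem. Every
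pulse acts on all dots, and the energies may vary continuously, so that some
candidates pass a test only partially.

\subsection{The reference stretch}\label{ss:ref}

Let $g$ be the smallest power of two exceeding $128\exp(\sqrt{\ln\ln N})$, and
let $s$ be the smallest integer with $g^s\ge\ln N$. We set
\begin{equation}\label{par}
b=32g\ ,\qquad J=g^s\ ,\qquad\hbox{so that}\quad
\ln N\le J<g\ln N\ ,\quad s\le1+\sqrt{\ln\ln N}\ .
\end{equation}
The {\it reference stretch} $\Lambda=\{0,\dots,bJ-1\}$ is divided into $J$
{\it blocks} of $b$ consecutive sites. For $i\in\Lambda$ we are given estimates
$\hat h_i\in[-W,W]$ with $|\hat h_i-h_i|\le\gamma/8$. We say that a block
$\beta$ {\it occurs at displacement} $u$ if
\begin{equation}\label{occ}
|h_{i+u}-\hat h_i|<\gamma/4\qquad\hbox{for all }i\in\beta\ .
\end{equation}
In particular, every block occurs at $u=0$.

A {\it segment} is a set of $b/8$ consecutive sites. A block is called {\it bad}
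if it contains a segment on which $\hat h$ differs by less than $\gamma/2$, site
by site, from its values on a segment of $\Lambda$ that starts earlier.
Otherwise it is called {\it good}. We shall need three properties.
\begin{itemize}
\item[(a)] If the good blocks $\beta$ and $\beta'$ occur at $u$ and $u'$, and
$(\beta,u)\ne(\beta',u')$, then the first sites of $\beta+u$ and $\beta'+u'$ are
more than $7b/8$ apart.
\item[(b)] Fewer than $J/10$ blocks are bad.
\item[(c)] If $r$ is at a distance larger than $3J$ from the target, at most
$8J/10$ good blocks occur at displacements within $J$ of $r$.
\end{itemize}
Property (a) always holds. It is obvious for $u=u'$. If it failed for $u\ne u'$,
the two translated blocks would share a segment $I$. By Eq.~(\ref{occ}), the
values of $\hat h$ on the distinct segments $I-u\subset\beta$ and
$I-u'\subset\beta'$ would differ by less than $\gamma/2$, and one of the two
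blocks would be bad.

Properties (b) and (c) hold, for all targets and all admissible estimates at
once, with probability at least $1-1/N$ (see App.~\ref{app:prob}). We assume
them in what follows; the rest of the argument is deterministic.

\subsection{Testing one block}\label{ss:test}

Fix a block $\beta$ and a site $j_0$. A {\it test of $\beta$ centered at $j_0$},
with angle $\theta$ and accuracy $\delta\le1/2$, is a product of single-qubit
unitary operators $\bigotimes_jv_j$ such that
\begin{equation}\label{test}
\|v_{j_0}-e^{-i\theta\sigma^z}\|\le\delta\ ,\qquad
\|v_j-1\|\le\delta\quad\hbox{if $\beta$ does not occur at $j-j_0$.}
\end{equation}
Nothing is required of the other factors.

Let us first test a single site $i\in\beta$. We use Eq.~(\ref{shift}) with
$d=i-j_0$ and $\tau=\pi/2W$, followed by a collective $z$ rotation. The qubit
$j=j_0+u$ is then rotated by
\begin{equation}
\Phi=\frac{\pi}{2W}\,(h_{i+u}-\hat h_i)\in[-\pi,\pi]\ .
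\end{equation}
We apply the threshold sequence (\ref{thr}) with $q_+=\cos^2(\pi\gamma/32W)$ and
$q_-=\cos^2(\pi\gamma/16W)$. It rotates the qubit $j_0$, and leaves unchanged
every qubit for which the inequality (\ref{occ}) fails at $i$.

Given tests for two sets of sites, we form the commutator of the first, with
angle $\theta/2$, and the second, with angle $\pi/2$ and axis $x$. By
Eq.~(\ref{comm}) this is a test for the union, and the error grows at most by a
factor of four. After $\log_2b$ doublings we obtain Eq.~(\ref{test}) from $b^2$
single-site tests of accuracy $\delta/b^2$.

The translations belonging to consecutive single-site tests cancel, except for
fewer than $b$ steps. A block test therefore needs
\begin{equation}\label{cost1}
O[b^3\ln(1/\delta)]
\end{equation}
steps, in addition to one initial and one final translation.

\subsection{Recursive selection of the target}\label{ss:rec}

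A {\it selector of level $n$} is a family of sequences $K_n(\theta)$, together
with a set ${\cal M}_n$ of candidates. This set contains $0$, does not depend on
$\theta$, and its points are more than $3g^n$ apart. We require that, for every
$\theta$,
\begin{equation}\label{sel}
\Big\|K_n(\theta)-\prod_{r\in{\cal M}_n}K_{n,r}(\theta)\Big\|\le\epsilon_n\ ,
\qquad K_{n,0}(\theta)=e^{-i\theta\sigma^z_0}\ .
\end{equation}
For $r\ne0$, the factor $K_{n,r}$ may be any unitary operator on the sites
$[r-w_n,r+w_n]$, where $w_1=0$ and $w_{n+1}=3g^n$. This freedom accommodates the
partial matches. Since $g\ge128$, we have
\begin{equation}\label{w}
2w_n+1\le g^n/20\ .
\end{equation}

For $n=1$ we take the test of one good block, centered at $0$, and let
${\cal M}_1$ be the set of displacements at which this block occurs. By
property (a), these are more than $28g$ apart. The error is
$\epsilon_1\le N\delta$.

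Let us now go from level $n\le s$ to level $n+1$, writing $m=g^n$ and $w=w_n$.
We divide $\Lambda$ into runs of $m$ consecutive blocks. By property (b), one
run $\beta_1,\dots,\beta_m$ contains fewer than $m/10$ bad blocks. Let
${\cal T}_t$ be the test of $\beta_t$ centered at $t-1$, with axis $y$, angle
$\pi/4$, and accuracy $\delta$. We define
\begin{equation}\label{rec}
U=V{\cal T}_m\cdots V{\cal T}_2V{\cal T}_1\ ,\qquad
K_{n+1}(\theta)=[\![A,U^\dagger BU]\!]\ .
\end{equation}
Here $A=K_n(\theta/2)$, while $B$ is $K_n(\pi/2)$ turned to the $x$ axis and
translated by $m$ sites. The new set ${\cal M}_{n+1}$ consists of those
$r\in{\cal M}_n$ for which more than $9m/10$ blocks of the run occur at some
displacement within $w+1$ of $r$. It clearly contains $0$.

We replace $A$ and $B$ by the products $\prod_rA_r$ and $\prod_rB_r$ given by
Eq.~(\ref{sel}). This changes $K_{n+1}$ by at most $4\epsilon_n$. The factor
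$B_r$ acts on $[r+m-w,r+m+w]$, and each $V$ extends a support by at most one
site on each side. Hence both $A_r$ and $U^\dagger B_rU$ act within
$[r-w,r+2m+w]$. These intervals are disjoint, so the commutator factorizes into
the operators
\begin{equation}
C_r=[\![A_r,U^\dagger B_rU]\!]\ ,\qquad r\in{\cal M}_n\ ,
\end{equation}
each of which acts within a distance $3m=w_{n+1}$ of $r$. Three points remain to
be checked.

\subsubsection{The target is rotated}

In each ${\cal T}_t$ we replace the factor at site $t-1$ by its ideal value
$e^{-i\pi\sigma^y/4}$. The resulting operator $U_0$ obeys
$\|U-U_0\|\le m\delta$.

The first $t$ layers of $U_0$ transform $\sigma^z_0$ into $O_t\sigma^z_t$, where
$O_t$ acts only on the sites $-t,\dots,t-1$. This follows by induction: the
$t$th test turns $\sigma^z_{t-1}$ into $\sigma^x_{t-1}$, and $V$ then supplies
the factor $\sigma^z_t$ by Eq.~(\ref{V}), while the image of $O_{t-1}$ cannot
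reach site $t$.

Therefore $\sigma^z_0$ anticommutes with
$U_0^\dagger B_0U_0=-iU_0^\dagger\sigma^x_mU_0$, and Eq.~(\ref{comm}) gives
\begin{equation}\label{C0}
\|C_0-e^{-i\theta\sigma^z_0}\|\le4m\delta\ .
\end{equation}

\subsubsection{The discarded candidates are not affected}

Let $r\in{\cal M}_n\setminus{\cal M}_{n+1}$. We have
$\|C_r-1\|=\|[UA_rU^\dagger,B_r]\|$. All the operators involved act on an arc
much shorter than the ring, so left and right are well defined. We say that an
operator $O$ {\it has edge $j$} if it commutes with $\sigma^z_j$ and acts
trivially to the right of $j$. For example, $A_r$ has edge $r+w+1$.

Let $O$ have edge $j$, and write
\begin{equation}
O'={\cal T}_tO{\cal T}_t^\dagger=O_++O_-\ ,\qquad
O_\pm=\tfrac12\,(O'\pm\sigma^z_jO'\sigma^z_j)\ .
\end{equation}
Both parts have norm at most $\|O\|$. The operator $VO_+V^\dagger$ still has
edge $j$, and we say that it {\it waits}. The operator $VO_-V^\dagger$ has edge
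$j+1$, and we say that it {\it advances}. Moreover, $O_-$ would vanish if the
factor $v_j$ of ${\cal T}_t$ were the identity. By Eq.~(\ref{test}),
\begin{equation}\label{adv}
\|O_-\|\le2\delta\,\|O\|\qquad
\hbox{if $\beta_t$ does not occur at displacement $j-(t-1)$.}
\end{equation}

Repeating this splitting at each layer, we expand $UA_rU^\dagger$ into $2^m$
terms. A term can fail to commute with $B_r$ only if its edge reaches $r+m-w$,
that is, only if it waits at most $2w+1$ times. For such a term the displacement
$j-(t-1)$ lies in $[r-w,r+w+1]$ at every layer.

Since $r$ has been discarded, at least $m/10$ blocks of the run occur at none of
these displacements. By Eq.~(\ref{w}) the term waits at most $m/20$ times, so it
acquires the factor $2\delta$ of Eq.~(\ref{adv}) at least $m/20$ times. Summing
over the terms, we obtain
\begin{equation}\label{Cr}
\|C_r-1\|\le2^{m+1}(2\delta)^{m/20}\ .
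\end{equation}
This estimate is the source of the speed of the scheme. The errors of the
individual tests are multiplied, so that a long run needs only tests of modest
accuracy.

\subsubsection{The remaining candidates are farther apart}

Suppose that two distinct points $r,r'\in{\cal M}_{n+1}$ were at most
$3gm=3bm/32$ apart. More than $8m/10$ good blocks of the run occur within $w+1$
of each of them. The two ranges of displacements are disjoint, because $r$ and
$r'$ belong to ${\cal M}_n$ and are thus more than $3m$ apart. We would then
have more than $1.6m$ distinct occurrences of good blocks, with first sites in
an interval of length at most
\begin{equation}
(m-1)b+3bm/32+2w+2<1.1\,bm\ .
\end{equation}
By property (a), however, these first sites span more than
$(1.6m-1)\,7b/8>1.1\,bm$. This is a contradiction.

We have thus obtained a selector of level $n+1$, with $K_{n+1,r}=C_r$ for
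$r\ne0$ and
\begin{equation}\label{err}
\epsilon_{n+1}\le4\epsilon_n+4m\delta+N2^{m+1}(2\delta)^{m/20}\ .
\end{equation}

\subsection{Error and duration}\label{ss:dur}

At the last stage we have $m=J$. A point $r\ne0$ of ${\cal M}_{s+1}$ would be
more than $3J$ away from the target, and more than $8J/10$ good blocks would
occur within $J$ of it. This is excluded by property (c). Hence
${\cal M}_{s+1}=\{0\}$, and $K_{s+1}(\theta)$ is the desired gate, with error
$\epsilon_{s+1}$.

Let $\eta=4^{-s-1}\epsilon$. We choose $\delta=\eta/N$ for the first selector,
and
\begin{equation}
\delta=\min\Big\{\frac{\eta}{8m}\,,\;
2^{-21}\Big(\frac{\eta}{4N}\Big)^{20/m}\Big\}
\end{equation}
in Eq.~(\ref{rec}). Then $\epsilon_1\le\eta$ and
$\epsilon_{n+1}\le4\epsilon_n+\eta$, so that $\epsilon_{s+1}\le\epsilon$.

Let us count the steps. Since $V$ commutes with $S$, the translations between
consecutive block tests in $U$ cancel, except for $O(b)$ steps. From
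Eqs.~(\ref{par}) and (\ref{cost1}), the length of $U$ is
\begin{equation}
O\big[bJ+b^3m\ln(1/\delta)\big]
=O\big\{bJ+b^3[m\ln(m/\eta)+\ln N]\big\}
=O\big[g^5\ln N\ln(1/\epsilon)\big]\ .
\end{equation}
The last bound also holds for $K_1$. Each level uses the previous selector four
times, $U^{\pm1}$ four times, and $O(m)$ further steps. The total number of
steps is therefore
\begin{equation}
O\big[4^sg^5\ln N\ln(1/\epsilon)\big]\ .
\end{equation}
Both $4^s$ and $g^5$ are $\exp[O(\sqrt{\ln\ln N})]$. Since the angle and the
axis are arbitrary, this proves statement (I) for single-qubit gates.

\subsection{A simplified scheme}\label{ss:simple}

The constants in the above construction are large. We now describe a much
simpler sequence, which has small explicit parameters and takes a time
$O[\Delta^{-1}\ln N\ln(N/\epsilon)]$. It is the analog of a matched filter in
spread-spectrum communication.

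Let $c_j=\pm1$ according to whether $h_j$ lies above or below its median, ties
being broken at random so that $c_j$ has zero mean. By Eq.~(\ref{rho}), the mean
value $a_j$ of $c_jh_j$ is at least $a=\gamma(1-\rho)$. We set
\begin{equation}
M=\big\lceil32(W/a)^2\ln(2N^3)\big\rceil\ ,\qquad
\tau=\pi\Big/\sum_{d=0}^{M-1}a_d\ ,
\end{equation}
and assume $M\le N/2$. The product $\prod_{d=0}^{M-1}S^{-d}F(c_d\tau)S^d$ takes
$O(M)$ steps and rotates the qubit $j$ by
\begin{equation}
\Phi_j=\tau\sum_{d=0}^{M-1}c_d\,h_{j+d}\ .
\end{equation}

For $j=0$ the terms are independent, and the mean value of $\Phi_0$ is $\pi$.
For $j\ne0$ we reveal first the sites outside $\{0,\dots,M-1\}$, and then those
inside. We do so in decreasing order if $0<j\le N/2$, and in increasing order
otherwise. The site $j+d$ then always precedes $d$, so the terms $c_dh_{j+d}$
are martingale differences.

In both cases the Hoeffding--Azuma inequality\cite{Hoeffding} bounds the
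probability of a deviation of $\Phi_j$ larger than $\pi/4$ by
$2\exp(-Ma^2/32W^2)\le N^{-3}$. With probability at least $1-1/N$ we thus have,
for every choice of the target,
\begin{equation}
|\Phi_0-\pi|\le\pi/4\ ,\qquad|\Phi_j|\le\pi/4\quad(j\ne0)\ .
\end{equation}
The target has acquired an effective line of its own, separated from all the
others by a finite gap. A threshold sequence for the angle $\Phi_j-\pi$, with
$q_+=\cos^2(\pi/8)$, $q_-=\sin^2(\pi/8)$, and
$L=\lceil8\ln(2N/\epsilon)\rceil$, gives the gate with error at most $\epsilon$.

\section{Quantum information processing}\label{s:qip}

\subsection{Conditional gates}\label{ss:cnot}

Let the bond $(\nu,\nu+1)$ be of type $k$. No other bond of this type contains
the dot $\nu$, and so
\begin{equation}
D_k(\theta/2)\,\sigma^x_\nu\,D_k(-\theta/2)\,\sigma^x_\nu
=e^{-i\theta\sigma^z_\nu\sigma^z_{\nu+1}}\ .
\end{equation}
For $\theta=\pi/4$ this is the CNOT gate, up to single-qubit rotations. Any
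two-qubit gate is a product of three operators of this form and of single-qubit
rotations.\cite{KBG} Only a fixed number of addressed rotations is needed, which
completes the proof of (I).

Nothing has been assumed about the state of the array. The gates can therefore
be concatenated freely, at arbitrary positions, and all $N$ dots carry
computational qubits.

\subsection{The shortest addressing time}\label{ss:lower}

We now prove (II). Let the dots be divided in any way into at most four groups.
Each group is driven by its own single-qubit Hamiltonian, of arbitrary strength
and time dependence, including instantaneous pulses. We call the dot $\nu$
{\it addressable} if some drive of duration at most $T$ gives $\sigma^x_\nu$
with error at most $1/4$. If $U$ is the corresponding propagator, the numbers
\begin{equation}
f_\mu=2^{-N}\,{\rm Tr}\,(\sigma^z_\mu U^\dagger\sigma^z_\mu U)
\end{equation}
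obey $f_\nu\le-1/2$, and $f_\mu\ge1/2$ for all $\mu\ne\nu$.

Let $R=\lceil2e\Delta_{\max}T\rceil$, and let us remove all the bonds that are
not contained in the window $[\mu-R,\mu+R]$. By a Lieb--Robinson
estimate,\cite{LR} derived in App.~\ref{app:lr}, this changes $f_\mu$ by at most
\begin{equation}\label{LR}
\frac{(\Delta_{\max}T)^{R+1}}{(R+1)!}\le\frac14\ .
\end{equation}

Next we divide the ranges of the $h_\mu$ and of the $\Delta_\mu$ into cells of
width $\xi=1/[4(2R+1)T]$. Each range needs at most
\begin{equation}
Q=1+4(2R+1)(2W+\Delta_{\max})T
\end{equation}
cells. Two complete windows are called equivalent if, site by site, their dots
belong to the same groups and their parameters belong to the same cells. Their
Hamiltonians then differ in norm by at most $3(2R+1)\xi/4$, and the truncated
values of $f$ differ by at most $2T$ times this quantity, that is, by $3/8$.

If the windows of $\nu$ and of another dot $\mu$ were equivalent, we would have
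$|f_\nu-f_\mu|\le1/2+3/8<1$, which is impossible. An addressable dot is
therefore either within $R$ of an end, or alone in its equivalence class. The
number of addressable dots thus obeys
\begin{equation}\label{count}
{\cal N}(T)\le2R+(4Q)^{4R+1}\ .
\end{equation}
For $T$ equal to the right-hand side of Eq.~(\ref{lower}), we have
$(4R+1)\ln(4Q)=[16e/100+o(1)]\ln N$. Since $16e/100<1/2$, statement (II)
follows. Together with (I), it shows that the optimal addressing time at fixed
error is $(\ln N)^{1+o(1)}$ for almost all dots.

The same argument shows that both physical ingredients are needed.
\begin{itemize}
\item[(i)] Without Coulomb coupling we have $R=0$, and
${\cal N}(T)\le4(1+8WT)$. Purely energy-selective addressing thus takes a time
of order $N/W$ or longer.
\item[(ii)] Without broadening, that is, if the exciton energies, the couplings,
and the groups all have period four, the windows that avoid the end dots fall
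into four classes. Then ${\cal N}(T)\le2R+6$, and most dots need a time of order
$N/\Delta_{\max}$ or longer.
\end{itemize}
Both bounds allow instantaneous pulses. The exponential gain in
Eq.~(\ref{main}) is therefore obtained within one and the same control model.

\subsection{Unknown biexcitonic shifts}\label{ss:unknown}

Let us finally drop assumption (ii). We suppose instead that the four types of
dots lie in four separate bands and can be pulsed separately, as is customary in
global control.\cite{Lloyd,Benjamin,CP} Each $h_\nu$ is now measured from the
color of its band. The shifts $\Delta_\nu\in[\Delta,\Delta_{\max}]$ are
arbitrary; in particular, the dots may be equally spaced.

We use the usual refocusing technique.\cite{refocus} A free evolution is divided
into four equal intervals, and $\pi$ pulses give $\sigma^z$ a prescribed sign
for each type and each interval. There are three mutually orthogonal sign
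patterns of zero mean. If one type has a constant sign and the other types have
these three patterns, only the single-dot terms of the first type survive. Doing
so for each type in turn gives $F(\tau)$ exactly. If instead the types $k$ and
$k+1$ share one pattern, up to a sign, and the other two types have the
remaining patterns, we obtain exactly
\begin{equation}\label{bond}
\exp\Big(\pm\frac{it}{4}\sum_{\nu\equiv k}
\Delta_\nu\sigma^z_\nu\sigma^z_{\nu+1}\Big)\ .
\end{equation}

We take $t=\pi/\Delta_{\max}$ and the upper sign, and add a $z$ rotation of the
dots of type $k+1$. The qubit $\nu+1$ is then rotated by an angle $\Phi$ with
\begin{equation}
\Phi=\frac\pi2-\frac{t\Delta_\nu}{2}\,\sigma^z_\nu\ ,\qquad
\cos^2\frac\Phi2=\frac12\Big(1+\sigma^z_\nu\sin\frac{t\Delta_\nu}{2}\Big)\ .
\end{equation}
We apply a threshold sequence to the dots of type $k+1$, with $q_-=1/2$ and
$q_+=[1+\sin(\pi\Delta/2\Delta_{\max})]/2$. It conserves $\sigma^z_\nu$. It
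gives $e^{-i\theta\sigma^z_{\nu+1}}$ if $\sigma^z_\nu=1$, and the identity if
$\sigma^z_\nu=-1$ or if the dot has no left neighbor.

Repeating the sequence with the lower sign in Eq.~(\ref{bond}) and with angle
$-\theta$, we obtain $D_k(\theta)$. The error is at most $2N\delta$ and the time
is $O[\Delta^{-1}\ln(1/\delta)]$, whatever the values of the $\Delta_\nu$. If an
addressing sequence contains $n_D$ operators $D_k$, we choose
$\delta=\epsilon/(2Nn_D)$. The additional error is then at most $\epsilon$, and
$\ln(1/\delta)=O[\ln(N/\epsilon)]$. Replacing $\epsilon$ by $\epsilon/2$ proves
(III).

\section{Summary and conclusions}\label{s:conc}

We have extended the all-optical gates of Ref.~\onlinecite{BDZR} from a QD
molecule to an array of $N$ dots with random exciton energies in a fixed band.
The biexcitonic shift moves the qubits past the dots, and the inhomogeneous
broadening tells each qubit where it is. Together they reduce the time of a gate
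at an arbitrary position from order $N$ to $(\ln N)^{1+o(1)}$, with a single
unselective laser and no auxiliary qubits. The exponent is optimal. The
remaining factor $(\ln N)^{o(1)}$ between the two bounds is left open.

Some remarks on the scope of these results should be added. First, they concern
the ideal model of Sect.~\ref{ss:model}. Decoherence, leakage, variations of the
optical dipoles, and couplings beyond nearest neighbors are not included. A
pulse of finite length $t_p$ adds an error of at most $t_p\|{\bf H}^\circ\|$,
with ${\bf H}^\circ$ as in Eq.~(\ref{H}). Like the error due to decoherence,
this bound is proportional to the number of dots.

Second, the results are asymptotic, and we have not optimized the constants. We
do not claim an advantage for present devices, in which the exciton lifetime is
a severe limitation. The derivation uses only the form of Eq.~(\ref{H}), and so
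applies equally to longer-lived qubits with Ising couplings.

Finally, the gain concerns gates at arbitrary positions. When successive gates
act on neighboring qubits, a moving pointer\cite{Lloyd,Benjamin} is already
efficient, at the price of its auxiliary cells.

\appendix

\section{Derivation of the elementary steps}\label{app:steps}

In this Appendix all equalities hold up to a global phase. Let $X$ be the
collective $\pi$ rotation about $x$, and let
\begin{equation}
G(\alpha)=\exp\Big(-i\alpha\sum_\nu\frac{\Delta_\nu}{\Delta}\,
\sigma^z_\nu\sigma^z_{\nu+1}\Big)\ .
\end{equation}
All the terms of Eq.~(\ref{H}) commute, and $X$ reverses only the single-dot
ones. Therefore
\begin{equation}
Xe^{-i{\bf H}^\circ t_2}Xe^{-i{\bf H}^\circ t_1}
=F(t_1-t_2)\,G\big[\Delta(t_1+t_2)/4\big]\ .
\end{equation}
By assumption (ii), $G$ has period $\pi$. The choice $t_1=t_2$ thus gives
$G(\alpha)$, for any real $\alpha$, in a time at most $4\pi/\Delta$. Choosing
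$t_1+t_2$ to be a multiple of $4\pi/\Delta$ gives $F(\tau)$ in a time at most
$|\tau|+4\pi/\Delta$.

The bonds can now be separated by their different periods; a related use of
unequal couplings is made in Ref.~\onlinecite{QAOA}. We denote by $Z_{12}$ the
product of $\sigma^z$ over all dots of types 1 and 2, and define $X_{12}$,
$Z_{23}$, and $X_2$ in the same way. We have $G(\pi/2)=Z_{12}$, and a change of
axis gives $X_{12}$. The latter reverses the bonds of types 2 and 4, so that
\begin{equation}
G(\pi/8)\,X_{12}\,G(-\pi/8)\,X_{12}=D_2(\pi/2)\,D_4(\pi)=Z_{23}\ .
\end{equation}
Let $E$ be the collective rotation $e^{-i\pi\sigma^x/8}$. By Eq.~(\ref{comm}),
$[\![E,Z_{12}]\!]$ acts as $e^{-i\pi\sigma^x/4}$ on types 1 and 2, and trivially
on the others. Its commutator with $Z_{23}$ is $X_2$.

Under conjugation by $(X_{12},X_2)$, the bonds of types $1,2,3,4$ acquire the
signs
\begin{equation}
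(+,-)\ ,\quad(-,-)\ ,\quad(+,+)\ ,\quad(-,+)\ .
\end{equation}
The product $G'(\alpha)=G(\alpha)X_{12}G(\pm\alpha)X_{12}$ retains only the
bonds whose first sign is $\pm$. Similarly,
$G'(\alpha)X_2G'(\pm\alpha)X_2$ selects the second sign. Since the four pairs of
signs are distinct, we obtain each $D_k(\theta)$, with arbitrary $\theta$, from
a fixed number of echoes. None of these sequences depends on the $h_\nu$.

\section{Construction of the threshold sequences}\label{app:thr}

We follow the Shinnar--Le Roux method.\cite{SLR} Let $p(\Phi)$ be the
probability of at least $L(q_++q_-)/2$ successes in $L$ independent trials, each
of success probability $\cos^2(\Phi/2)$. Both $p$ and $1-p$ are non-negative
trigonometric polynomials of degree at most $L$. By the Fej\'er--Riesz theorem,
each of them is the squared modulus of a polynomial of degree at most $L$ in
$\zeta=e^{i\Phi}$. There is thus a two-component vector
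$\psi(\zeta)=\sum_{l=0}^L\psi_l\zeta^l$, of unit norm for $|\zeta|=1$, whose
second component has squared modulus $p$.

The coefficient of $\zeta^L$ in $\|\psi\|^2=1$ vanishes, so $\psi_0$ and
$\psi_L$ are orthogonal. We can therefore choose a rotation $R_L$ such that
$R_L^{-1}\psi_0$ has no second component and $R_L^{-1}\psi_L$ has no first
component. Then ${\rm diag}(1,\zeta^{-1})R_L^{-1}\psi$ is a unit polynomial
vector of degree at most $L-1$. Up to a phase,
${\rm diag}(1,\zeta)=e^{-i\Phi\sigma^z/2}$. By induction we obtain a sequence
\begin{equation}
Y=R_L\,e^{-i\Phi\sigma^z/2}R_{L-1}\cdots e^{-i\Phi\sigma^z/2}R_0
\end{equation}
that flips the qubit with probability $p$. Equivalently,
\begin{equation}
\|Y\sigma^zY^\dagger-\sigma^z\|=2\sqrt p\ ,\qquad
\|Y\sigma^zY^\dagger+\sigma^z\|=2\sqrt{1-p}\ .
\end{equation}

The threshold sequence is
\begin{equation}
v=[\![e^{-i\theta\sigma^z/2},Y]\!]
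=e^{-i\theta\sigma^z/2}
\Big(\cos\frac\theta2+i\sin\frac\theta2\;Y\sigma^zY^\dagger\Big)\ .
\end{equation}
It lies within $2\sqrt p$ of the identity, and within $2\sqrt{1-p}$ of
$e^{-i\theta\sigma^z}$. Hoeffding's inequality\cite{Hoeffding} gives
$p\le\exp[-L(q_+-q_-)^2/2]$ when $\cos^2(\Phi/2)\le q_-$, and the same bound for
$1-p$ when $\cos^2(\Phi/2)\ge q_+$. With the choice (\ref{L}), this proves
Eq.~(\ref{thr}).

\section{Statistics of the reference stretch}\label{app:prob}

We use the following consequence of Eq.~(\ref{rho}). Suppose that the energies
are revealed one at a time, and that each of $l$ specified sites has a specified
partner which is revealed earlier. The probability that all these sites lie
within $\gamma$ of their partners is then at most $\rho^l$.

Let us start with property (b). Call a block {\it suspect} if it contains a
segment on which the true energies differ by less than $\gamma$, site by site,
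from those on an earlier segment of $\Lambda$. Every bad block is suspect,
whatever the estimates. Whether a block is suspect depends only on that block
and on the preceding ones. There are at most $b^2J$ pairs of segments to
compare. Given the preceding blocks, a block is therefore suspect with
probability at most
\begin{equation}
p_0=b^2J\rho^{b/8}\ .
\end{equation}
This also covers overlapping segments, since we can reveal the sites in
increasing order. We have $J<g\ln N$ and $g/\ln\ln N\to\infty$, so $p_0\to0$.
For large $N$, the probability of having at least $J/10$ suspect blocks is at
most
\begin{equation}
2^Jp_0^{J/10}\le e^{-3J}\le N^{-3}\ .
\end{equation}

Suppose now that property (c) fails for some $r$, with $3J<|r|\le N/2$. We list
more than $8J/10$ good blocks, each with one displacement $u\in[r-J,r+J]$ at
which it occurs. By property (a), the first $7b/8$ sites of the translated
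blocks form disjoint sets. There are thus more than $0.7\,bJ$ distinct sites
$i+u$, each of which lies within $\gamma$ in energy of its partner
$i\in\Lambda$.

For a given $r$ there are at most $(2J+2)^J$ possible lists. Fix one with the
above disjointness property. If $r>0$, we reveal the sites in the order
$0,1,\dots,N-1$. Every partner $i$ then precedes $i+u$, because $u>0$ and
$bJ+J\le N/2$ for large $N$. If $r<0$, we go around the ring in the opposite
direction, starting from the last site of $\Lambda$. In either case the list is
realized with probability at most $\rho^{0.7bJ}$. For large $N$, property (c)
therefore fails with probability at most
\begin{equation}
N\big[(2J+2)\rho^{0.7b}\big]^J\le Ne^{-4J}\le N^{-3}\ .
\end{equation}

The events just bounded involve only the true energies; they do not depend on
the estimates, on the gate, or on $\epsilon$. Summing over the $N$ targets gives
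a total failure probability of at most $2N^{-2}\le1/N$.

\section{Derivation of the locality bound}\label{app:lr}

Let ${\bf H}(t)$ be the full Hamiltonian, including the drive, and let
$A(t)=U^\dagger(T,t)\,\sigma^z_\mu\,U(T,t)$. Let ${\bf H}_r(t)$ contain all the
single-dot terms, but only the bonds inside $[\mu-r,\mu+r]$. We define $A_r(t)$
in the same way with ${\bf H}_r$, and set $A_{-1}=0$. The operator $A_r$ acts
only on the window of radius $r$.

The equations of motion give
\begin{equation}
\frac{d}{dt}(A-A_r)=-i[{\bf H},A-A_r]-i[{\bf H}-{\bf H}_r,A_r]\ .
\end{equation}
The first term preserves the norm, and so do instantaneous pulses. In the second
term, only the two bonds that leave the window contribute. Their total norm is
at most $\Delta_{\max}/2$, and they commute with $A_{r-1}$. Since
$A(T)=A_r(T)$, we obtain
\begin{equation}\label{duh}
\|A(t)-A_r(t)\|\le\Delta_{\max}\int_t^T\|A_r(t')-A_{r-1}(t')\|\,dt'\ .
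\end{equation}
The same inequality holds with $A_{r+1}$ in place of $A$. Starting from
$\|A_0\|=1$, induction gives
$\|A_r(t)-A_{r-1}(t)\|\le[\Delta_{\max}(T-t)]^r/r!$. Inserting this into
Eq.~(\ref{duh}), we find
\begin{equation}
\|A(0)-A_R(0)\|\le\frac{(\Delta_{\max}T)^{R+1}}{(R+1)!}
\le\Big(\frac{e\Delta_{\max}T}{R+1}\Big)^{R+1}\ .
\end{equation}
The right-hand side vanishes for $\Delta_{\max}=0$. Otherwise $R\ge1$, and it is
at most $2^{-R-1}\le1/4$. This proves Eq.~(\ref{LR}).

\end{document}
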